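\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\M}{\mathsf{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Jacobians and Morse-Smale dynamics of dilation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is conjectured that almost every direction is Morse-Smale on a dilation surface that is not a translation surface. We prove the stronger statement that the other directions form a set of upper box dimension less than one. The result applies to surfaces of any genus with Euclidean singularities, provided the linear holonomy does not vanish on an abelian subvariety shared by the Jacobians of the whole $GL^{+}(2,\RR)$-orbit. This covers all such surfaces whose holonomy is injective on homology or whose Jacobian is simple. In genus two the proviso is not needed. The same bound holds for every surface with a horizon saddle connection.
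\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \textit{dilation surface} is a closed connected surface $X$ with an atlas, defined away from finitely many singularities, whose transition maps are $z\mapsto az+b$ with $a>0$. Each singularity has a cone angle in $2\pi\mathbb{N}^{*}$ and a dilation ratio (see \cite{Ta}). The surface is \textit{strict} if it is not a translation surface. A closed geodesic is \textit{flat} if its linear holonomy is trivial and \textit{hyperbolic} otherwise. A direction is \textit{Morse-Smale} if it has no saddle connection and every half-trajectory that avoids the singularities tends to one of finitely many hyperbolic closed geodesics.

Four conjectures of increasing strength are recorded in \cite{Ta}. They assert that on a strict dilation surface:
\begin{enumerate}
\item there is a hyperbolic closed geodesic (see \cite{DFG});
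\item the directions of hyperbolic closed geodesics are dense;
\item the Morse-Smale directions contain an open dense set;
\item the Morse-Smale directions have full measure (Ghazouani, see \cite{Gh,HW}).
\end{enumerate}
Tahar \cite{Ta} proves that (2) implies (3), and that (3) holds in the presence of a \textit{horizon saddle connection}, that is, one which trajectories cross a bounded number of times. Boulanger, Ghazouani and Tahar \cite{BGT} prove that directions of closed geodesics, possibly flat, are always dense. Results of type (4) were obtained for tori with two singularities \cite{Gh}, for one-holed tori \cite{BG,HW} and for one surface of genus two \cite{BFG}.

We go beyond (4) in every genus. Say that $X$ has \textit{Euclidean singularities} if all their dilation ratios equal $1$. This is automatic when there is a single singularity. The logarithm of the linear holonomy is then a class $\rho\in H^{1}(X,\RR)$, and $X$ is strict exactly when $\rho\neq0$. For $\zeta$ in the upper half-plane $\HH$, let $X_{\zeta}$ be the compact Riemann surface with local coordinate $x+\zeta y$, where $x+iy$ is a chart of $X$.

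\begin{defn}
A \textit{persistent factor} of $X$ is a nonzero subspace of $H_{1}(X,\mathbb{Q})$ that is the homology of an abelian subvariety of the Jacobian of $X_{\zeta}$ for every $\zeta\in\HH$.
\end{defn}

\begin{thm}\label{thm:main}
Let $X$ be a strict dilation surface with Euclidean singularities. Assume that $\rho$ does not vanish identically on any persistent factor, or that $X$ has genus two. Then the directions that are not Morse-Smale form a set of upper box dimension less than $1$.
\end{thm}

A set and its closure have the same box dimension, so all four conjectures hold for these surfaces. The intersection form is nondegenerate on a persistent factor, which gives the following explicit cases.

\begin{cor}\label{cor:main}
The conclusion of Theorem \ref{thm:main} holds for a strict dilation surface of genus $g$ with Euclidean singularities in each of the following cases:
\begin{itemize}
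\item[(i)] any two integral classes in $\ker\rho$ have zero intersection, for instance because the linear holonomy group has rank at least $2g-1$;
\item[(ii)] the Jacobian of $X$ is simple;
\item[(iii)] $g\leq2$.
\end{itemize}
\end{cor}

Case (i) covers almost every class $\rho$, and for such a class it covers \textit{every} surface. As an example, let $T$ be an affine interval exchange of the circle with multiplicatively independent slopes, whose suspension has a single singularity. Then $T+t$ is Morse-Smale for all $t$ outside a set of box dimension less than $1$.

A part of the proof applies to arbitrary singularities and strengthens Tahar's theorem on horizon saddle connections.

\begin{thm}\label{thm:horizon}
On a dilation surface with a horizon saddle connection, the directions that are not Morse-Smale form a set of upper box dimension less than $1$.
\end{thm}

We do not settle the conjectures in general. In the absence of a horizon saddle connection, we leave aside non-Euclidean singularities, and surfaces of genus at least three on which $\rho$ kills a persistent factor.

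Here is the idea. If the bad directions had dimension $1$, renormalization would converge with positive frequency to surfaces whose closed geodesics are all flat. The Jacobian of such a limit has a factor on which the holonomy is trivial. The failure of this property on $X$ is measured by a holomorphic section of a seminegatively curved bundle. This section must then grow under renormalization, which prevents the convergence.

Several tools are borrowed. The flips we use are those of the theory of veering triangulations \cite{Gu,BDG}. Section \ref{sec:rec} is an analogue of quantitative nondivergence for translation surfaces \cite{MW,AAE}. The use of the Hodge norm goes back to Forni \cite{Fo}, and its relation with core curves of cylinders appears in \cite{Au2}. Proposition \ref{prop:isol} plays the role of the isolation theorem of \cite{EMM}. Lemma \ref{lem:growth} is a variant of Bautin's argument \cite{Ba}, and Lemma \ref{lem:folner} uses local entropy averages as in \cite{HS}.

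The paper is arranged as follows:
\begin{itemize}
\item Section \ref{sec:flips} defines a flip process that can stop only in Morse-Smale directions.
\item Section \ref{sec:rec} shows that when it does not stop, it usually has bounded geometry.
\item Section \ref{sec:hodge} contains the Hodge theory.
\item Section \ref{sec:MS} proves Theorems \ref{thm:horizon} and \ref{thm:main}.
\end{itemize}

\section{Veering triangulations and flips}\label{sec:flips}

In Sections \ref{sec:flips} and \ref{sec:rec}, $X$ is any dilation surface and logarithms are in base $2$. Saddle connections have their endpoints in a finite set $\Sigma$ made of the singularities and some marked points.

Fix positively oriented linear coordinates $(x,y)$. The direction $\theta\in\RR$ is that of the vector $(\theta,1)$. Once $\theta$ is given we call it \textit{vertical}, and we measure \textit{widths} with $x-\theta y$ and \textit{heights} with $y$. A segment $e$ of direction $\theta_{e}$ has width $w_{e}$ and height $h_{e}$, with $w_{e}=|\theta_{e}-\theta|h_{e}$. Lengths are always compared in a common chart.

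\subsection{The initial triangulation}

A triangle is \textit{veering} if no side is horizontal or vertical, one side has $\theta_{e}>\theta$, and another has $\theta_{e}<\theta$.

\begin{lem}\label{lem:init}
For a suitable $\Sigma$, there is a triangulation $\TT_{0}$ by saddle connections whose triangles are veering for $\theta=0$.
\end{lem}

\begin{proof}
We use the Delaunay construction with squares, as in \cite{Gu}. An \textit{empty square} is an immersed open square with horizontal and vertical sides that avoids $\Sigma$. By compactness, if $\Sigma$ is dense enough, all empty squares have small diameter for an auxiliary metric. Their closures are then embedded and contain at most one singularity. Perturb the marked points so that the boundary of an empty square never contains four points of $\Sigma$, nor two on a horizontal or vertical line. A \textit{chord} joins two points of $\Sigma$ on the boundary of an empty square.

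Suppose that chords $PQ$ and $P'Q'$ of squares $S$ and $S'$ cross, and develop both squares from the crossing point. Each of $P',Q'$ lies in one of the four closed half-planes whose union is the complement of $S$, and they do not lie in the same one. If they lie in adjacent ones, $P'Q'$ cuts off a corner of $\overline{S}$. This corner contains $P$ or $Q$ and lies in the rectangle with diagonal $P'Q'$, hence in $\overline{S'}$. This contradicts emptiness or genericity. So they lie in opposite half-planes, and $S'$ is at least as large as $S$. By symmetry the sizes are equal. Then all four points lie on $\partial S$, which is excluded. Thus chords do not cross.

Chords exist, as we see by enlarging a square. Given a chord, slide and then enlarge its square towards either side, keeping both endpoints on the boundary. Since empty squares are small, we meet a third point of $\Sigma$. So each chord bounds an inscribed triangle on each side, and these triangles tile $X$. Each has its vertices on three different sides of a square, so it is veering.
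\end{proof}

Any direction can play the role of $\theta=0$, and $\TT_{0}$ is veering for all $\theta$ in a bounded open interval $J\ni0$. By compactness of the circle, it suffices to prove our theorems for the directions in $J$. Let $N$ be the number of triangles. There are fewer than $2N$ edges. Let $J^{*}\subset J$ be the complement of the countable set of directions of saddle connections.

\subsection{The flip process}

A veering triangle has one \textit{wide} side, whose width is the sum of the widths of the two \textit{narrow} sides. The opposite vertex, the \textit{apex}, is either higher than both ends of the wide side or lower than both. An edge $e$ is \textit{large} if it is wide in both adjacent triangles. These then form a convex quadrilateral, with upper left and right sides $a,b$, lower left and right sides $c,d$, and second diagonal $f$:
\begin{equation}\label{eq:quad}
w_{e}=w_{a}+w_{b}=w_{c}+w_{d},\qquad h_{f}=h_{a}+h_{c}=h_{b}+h_{d}>h_{e}.
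\end{equation}
\textit{Flipping} $e$ replaces it by $f$. Unless $f$ is vertical, the new triangles $(a,c,f)$ and $(b,d,f)$ are veering, and $f$ is narrow in both.

Rescale $y$ so that $w_{e}<h_{f}$ for all large edges of $\TT_{0}$ and all $\theta\in J$. For $t\geq0$ put $s=2^{-t}$. Given $\theta$, we flip each large edge at the time when $w_{e}=sh_{f}$. A new triangle has height $h_{f}$ and width less than $sh_{f}$, so an edge that has just become large is never overdue. The process is defined as long as no vertical edge is created, hence always if $\theta\in J^{*}$. Each edge and each triangle has a \textit{lifetime} in $(0,\infty]$.

The \textit{size} of a triangle is $\sigma=\max(\text{width},\,s\cdot\text{height})$. A triangle created by a flip first \textit{shrinks}, with $\sigma=s\cdot\text{height}$, and then \textit{waits}, with $\sigma=\text{width}$. At a flip, the two old and the two new triangles all have size $w_{e}$. Hence, for each of the two sides of an edge $e$, the quantity
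\[
\psi=\log(\sigma/w_{e})\geq0,
\]
computed with the adjacent triangle, is a nonincreasing $1$-Lipschitz function of $t$. It vanishes when $e$ is flipped.

The \textit{steepness} of $e$ is $\log(sh_{e}/w_{e})=\log(s/|\theta_{e}-\theta|)$. It decreases at unit speed. It equals $\psi$ when $e$ is created, and it is negative when $e$ is flipped.

\begin{lem}
Flips do not accumulate at a finite time.
\end{lem}

\begin{proof}
Suppose they accumulate at $t^{*}$. Fewer than $2N$ edges are never flipped before $t^{*}$, and $\psi$ is bounded on them. Every other edge has $\psi\leq t^{*}-t$. Take a flip at a time $t$ close to $t^{*}$ that creates an edge $f$ of the second kind. In a new triangle, $w_{f}\geq2^{t-t^{*}}\sigma$, so the other narrow side has width at most $(1-2^{t-t^{*}})\sigma$. Its $\psi$ is too large for an edge of either kind.
\end{proof}

\begin{lem}\label{lem:stop}
If a veering triangulation has no large edge, the vertical direction is Morse-Smale and has no saddle connection with endpoints in $\Sigma$.
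\end{lem}

\begin{proof}
Send each triangle to its neighbour across its wide side. This map preserves the type of a triangle (apex up or apex down). Along a cycle of the map, the vertical holonomy is an affine contraction of a closed edge into itself. Its fixed point is not an endpoint, for otherwise the cycle would turn around a vertex that is never an apex. So each cycle carries one hyperbolic closed geodesic.

An ascending trajectory that meets a triangle with apex down follows the map from then on. It never hits a vertex, and it tends to one of these geodesics. This applies to all trajectories ascending from $\Sigma$. An infinite ascending trajectory that meets only triangles with apex up follows an infinite backward orbit of the map. It therefore stays in a cycle, and is the closed geodesic of that cycle. Descending trajectories are treated in the same way.
\end{proof}

\section{Recurrence of the flip process}\label{sec:rec}

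A sequence of sets $S_{n}\subset J$ is \textit{small} if, for some $\delta>0$, $S_{n}$ is covered by $O(2^{(1-\delta)n})$ intervals of length $2^{-n}$. We put
\[
E_{n}=\{\theta\in J^{*}:\text{ some flip occurs after time }n\}.
\]

\subsection{Steep edges}

\begin{lem}\label{lem:count}
For every interval $I$ there is a set $S(I)$ of at most $2^{2N+1}$ points with the following property. If $\theta\in I\cap J^{*}$ and $2^{-t}\geq|I|$, then every edge present at time $t$ with $\theta_{e}\in I$ has $\theta_{e}\in S(I)$.
\end{lem}

\begin{proof}
Call a flip of a large edge \textit{permitted} if the direction of that edge is outside $I$. An edge has negative steepness when it is flipped, so all flips up to time $t$ are permitted. Flips of distinct large edges commute. Hence, for a given $\theta$, any two sequences of permitted flips can be extended to reach the same triangulation.

Let $\TT$ be veering for all $\theta$ in an interval $I'\subset I$, and let $k$ be the number of its edges with direction outside $I$. We claim that, as $\theta$ ranges over $I'\cap J^{*}$, permitted flips create at most $2^{k}-1$ edges with direction in $I$. This is clear for $k=0$. Until such an edge is created, the available flips do not depend on $\theta\in I'$. If some sequence creates one, stop it at the first such edge $f$ and call the result $\TT'$. It has $k-1$ edges with direction outside $I$, and $\theta_{f}$ cuts $I'$ into at most two intervals. Edges with direction in $I$ are never flipped, so any other one that can be created from $\TT$ can be created from $\TT'$. By induction there are at most $1+2(2^{k-1}-1)$ of them.

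Apply the claim to $\TT_{0}$, and add the directions of its own edges.
\end{proof}

Let $B_{K}=B_{K}(\theta)$ be the set of times at which some edge has steepness greater than $K$.

\begin{lem}\label{lem:steep}
For $\eta>0$ and all $K\geq K(\eta,N)$, the sequence of sets $\{\theta\in J^{*}:|B_{K}\cap[0,n]|>\eta n\}$ is small.
\end{lem}

\begin{proof}
It is enough to treat one integer $K\geq3$. Suppose $B_{K}$ meets $[j-1,j]$, and let $Q\ni\theta$ be the dyadic interval of length $2^{-j-2}$. By Lemma \ref{lem:count}, $\theta$ is within $2^{3-K}|Q|$ of $S(3Q)$. So among the $2^{K}$ dyadic subintervals of $Q$ of length $2^{-K}|Q|$, it lies in one of $C=C(N)$ prescribed ones.

If $|B_{K}\cap[0,n]|>\eta n$, this happens for more than $\eta n/K$ integers $j\leq n$ in one residue class modulo $K$. Summing over the possible sets of integers, we find that $\theta$ lies in a union of dyadic intervals of length $2^{-n-K-2}$ and total measure $O(2^{n/K}(C2^{-K})^{\eta n/K})$. For $K$ large this is $O(2^{-\eta n/2})$.
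\end{proof}

\begin{lem}\label{lem:reduce}
If $(E_{n})$ is small, the directions in $J$ that are not Morse-Smale have upper box dimension less than $1$.
\end{lem}

\begin{proof}
Let $\theta$ be such a direction. By Lemma \ref{lem:stop}, its process either has infinitely many flips or creates a vertical edge $f$. Any finite part of it is also performed by nearby directions, at nearby times. So $\theta\in\overline{E_{n}}$, unless $f$ is created at a time in $(j-1,j]$ with $j\leq n$. In that case $\theta=\theta_{f}$ lies in $S(3Q)$ for a dyadic interval $Q$ of length $2^{-j-3}$ that meets $E_{j-2}$. There are $O(\sum_{j\leq n}2^{(1-\delta)j})$ such directions.
\end{proof}

\subsection{Regular times}

A time $t>L$ is \textit{$L$-regular} if every edge present at some moment of $[t,t+L]$ has lifetime at most $L$. Such edges have $\psi\leq L$ and steepness in $[-L,L]$. So at an $L$-regular time:
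\begin{itemize}
\item[(R1)] every edge satisfies $2^{-L-t}\leq|\theta_{e}-\theta|\leq2^{L-t}$;
\item[(R2)] in the coordinates $(x-\theta y,sy)$, all angles of all triangles are bounded below in terms of $L$;
\item[(R3)] every triangle is destroyed by time $t+L$, and the two triangles created by that flip are narrower than it by a factor at most $1-2^{-L}$.
\end{itemize}

\begin{prop}\label{prop:regular}
For $\eta>0$ there is $L$, depending only on $\eta$ and $N$, with the following property. For all $\theta\in E_{n}$ outside a small sequence of sets, the times in $[0,n/2]$ that are not $L$-regular have measure at most $\eta n$.
\end{prop}

\begin{proof}
Put $T=3n/4$ and $\beta_{K}=|B_{K}\cap[0,n]|/n$. By Lemma \ref{lem:steep}, we may make $\beta_{K}$ as small as we wish by choosing $K$ large, and we may do this finitely many times. At most $2N(T/L+1)$ edges born before time $T$ have lifetime at least $L$, and likewise for triangles.

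\textit{Step 1.} Let $Z_{*}(L)$ be the set of $t\leq T$ at which some triangle of lifetime at least $L$ has a large wide side $e$. The time left before $e$ is flipped is $r=\log(sh_{f}/w_{e})$. By \eqref{eq:quad}, $a$ or $c$ has steepness greater than $r-1$. So $t\in B_{K}$ or $r\leq K+1$, and
\[
|Z_{*}(L)|\leq\beta_{K}n+2N(K+1)(T/L+1).
\]
Choosing $K$ and then $L$, we make this an arbitrarily small fraction of $n$.

\textit{Step 2.} Let $Z(L,L')$ be the set of $t\leq T$ at which an edge of lifetime at least $L'$ borders a triangle of lifetime less than $L$. We show that, given $L$, we can make $|Z(L,L')|$ an arbitrarily small fraction of $n$ by choosing $L'$.

Fix one side of an edge $e_{0}$ of lifetime at least $L'$, and list the successive triangles on that side. All but at most three of them are created by a flip and are followed by a triangle in which $e_{0}$ is narrow. Let $\Delta$ be one of these, with shrinking time $p$ and waiting time $q$, where $p+q<L$. Let $p'$ be the shrinking time of its successor. By symmetry, assume that $\Delta$ is the upper triangle of the flip that destroys it and that $e_{0}=a$.

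The successor has width $w_{c}=w_{e}-w_{d}$, so $1-2^{-p'}=w_{d}/w_{e}$. The height of $\Delta$ is $2^{-q}h_{f}$, so $h_{d}=h_{f}-h_{b}\geq(1-2^{-q})h_{f}$. If $d$ has steepness at most $K+1$ at the time of the flip, then, since $sh_{f}=w_{e}$,
\[
\min(1,p')\geq\frac{w_{d}}{w_{e}}\geq2^{-K-1}(1-2^{-q})\geq2^{-K-1}\frac{q}{L+2}.
\]
During shrinking phases, $\psi$ decreases at unit speed. So the total lifetime of such triangles born before $T$ is at most $C=1+2^{K+1}(L+2)$ times the decrease of $\psi$ on $[0,n]$. This decrease is $O(1)$ if $e_{0}$ is an edge of $\TT_{0}$. Otherwise $\psi$ starts at the steepness of $e_{0}$. For any $K'$, the decrease is then at most $K'$ plus the time in $[0,n]$ during which $e_{0}$ has steepness greater than $K'$.

If instead $d$ has steepness greater than $K+1$, then $|B_{K}\cap[t,t+L+1]|\geq1$ for every $t$ in the life of $\Delta$. By Fubini's theorem, the times $t\leq T$ with this property have measure at most $(L+1)\beta_{K}n$. Altogether,
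\[
|Z(L,L')|\leq(L+1)\beta_{K}n+4NC\beta_{K'}n+4N(T/L'+1)(3L+CK')+O(1).
\]
We choose $K$, then $K'$, then $L'$.

\textit{Step 3.} Choose $L_{0}<\dots<L_{N}$ so that $Z=Z_{*}(L_{0})\cup\bigcup_{i<N}Z(L_{i},L_{i+1})$ has measure at most $\eta n/3$. Let $t\in[0,T]\setminus Z$, and suppose that some edge present at time $t$ has lifetime at least $L_{N}$. Since $\theta\in E_{n}$, some triangle present at time $t$ has finite lifetime. We may assume that our edge borders such a triangle $\Delta_{1}$. Indeed, if there are triangles of infinite lifetime, we take an edge between triangles of the two kinds.

The lifetime of $\Delta_{1}$ is at least $L_{N-1}$, hence so is that of its wide side. If that side is not large, the triangle $\Delta_{2}$ across it dies strictly before $\Delta_{1}$ and has lifetime at least $L_{N-2}$. Continuing, we obtain distinct triangles. So for some $j\leq N$, $\Delta_{j}$ has a large wide side and lifetime at least $L_{N-j}$. Then $t\in Z_{*}(L_{0})$, a contradiction.

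Put $L=L_{N}$. The times at which some edge has lifetime greater than $L$ form a union of intervals of length greater than $L$. We have shown that its part in $[0,T]$ lies in $Z$. So the non-regular times in $[0,n/2]$ have measure at most $2|Z|+L$.
\end{proof}

\section{Hodge structures along a disc}\label{sec:hodge}

From now on logarithms are natural. We give $\HH$ its metric $d$ of curvature $-1$ and the group law $\zeta\cdot\zeta'=\re\zeta+(\im\zeta)\zeta'$. The unit is $i$, and left translations are isometries. For $\zeta=-\theta+is$, let $X^{\zeta}$ be the dilation surface with charts $(x-\theta y,sy)$, so that $(X^{\zeta})_{\zeta'}=X_{\zeta\cdot\zeta'}$. We write $\M f(\zeta)$ for the mean of a function $f$ over the unit disc centred at $\zeta$. The operator $\M$ is an average of right translations, and it commutes with the Laplacian.

\subsection{Constant classes and vanishing classes}

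Let $\Lambda=H^{1}(X,\mathbb{Z})$, identified with $H_{1}(X,\mathbb{Z})$ through the intersection form $\langle\,,\rangle$. The Hodge subspace $H^{1,0}(\zeta)$ of $X_{\zeta}$ depends holomorphically on $\zeta$ (see \cite{AB}). The identity map $X_{\zeta}\to X_{\zeta'}$ is $e^{d(\zeta,\zeta')}$-quasiconformal. So for $v\neq0$, the logarithm of the Hodge norm $\|v\|_{\zeta}$ is $\frac12$-Lipschitz.

A \textit{disc} is any holomorphic family $H^{1,0}(\zeta)$, $\zeta\in\HH$, of Hodge structures on $\Lambda$, polarized by $\langle\,,\rangle$, with this Lipschitz property. To a disc we attach
\[
\FF=\bigcap_{\zeta}H^{1,0}(\zeta),\qquad W=\operatorname{span}\{c\in\Lambda:\inf_{\zeta}\|c\|_{\zeta}=0\}.
\]
Elements of $\FF$ have constant norm, so $\langle\FF,W\rangle=0$.

Let $\varphi$ be an endomorphism of $\Lambda_{\RR}$ that is self-adjoint for $\langle\,,\rangle$. Write $\varphi=\varphi_{+}+\varphi_{-}$, where $\varphi_{+}$ commutes with the Hodge star and $\varphi_{-}$ anticommutes with it. For Hilbert-Schmidt norms,
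\begin{equation}\label{eq:trace}
\tr\varphi^{2}=\|\varphi_{+}\|^{2}-\|\varphi_{-}\|^{2},\qquad\|\varphi\|^{2}=\tr\varphi^{2}+2\|\varphi_{-}\|^{2}.
\end{equation}
A \textit{form} is a holomorphic family of multilinear forms on $H^{1,0}(\zeta)$. Constants count as forms with no argument. A real class $v$ defines the form $\langle v,\alpha\rangle$, and $\varphi$ defines the form $\langle\varphi\alpha,\alpha'\rangle$. Their norms are constant multiples of $\|v\|$ and $\|\varphi_{-}\|$.

\begin{lem}\label{lem:forms}
Let $\omega_{1},\dots,\omega_{m}$ be forms, not all identically zero. Then $u=\log\sum\|\omega_{j}\|^{2}$ is subharmonic. If $u$ is harmonic, each $\omega_{j}$ vanishes whenever one of its arguments is Hodge-orthogonal to $\FF$. In particular, $\omega_{j}=0$ if it vanishes on $\FF\times\dots\times\FF$.
\end{lem}

\begin{proof}
Fix $\zeta_{0}$. Write $H^{1,0}(\zeta)$ as the graph of $Z(\zeta):H^{1,0}(\zeta_{0})\to H^{0,1}(\zeta_{0})$. The holomorphic trivialization $\Theta\alpha=\alpha+Z\alpha$ satisfies $\|\Theta\alpha\|^{2}=\|\alpha\|^{2}-\|Z\alpha\|^{2}$. So the subharmonic function $u_{0}=\log\sum\|\Theta^{*}\omega_{j}\|^{2}$ satisfies $u_{0}\leq u$, with equality at $\zeta_{0}$. This gives the sub-mean inequality for $u$ at $\zeta_{0}$.

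If $u$ is harmonic, then $u_{0}=u$ by the maximum principle. A holomorphic vector function whose norm has harmonic logarithm has constant direction. Hence $\Theta^{*}\omega_{j}$ is a nonzero multiple of $\omega_{j}(\zeta_{0})$. Diagonalize $Z^{*}Z$. The equality $\|\Theta^{*}\omega_{j}\|=\|\omega_{j}\|$ shows that $\omega_{j}(\zeta_{0})$ vanishes when an argument is orthogonal to $\ker Z(\zeta)$. Finally, $\FF=\bigcap_{\zeta}\ker Z(\zeta)$.
\end{proof}

A \textit{state} is a disc together with a class $\rho\in\Lambda_{\RR}$, up to the action of $Sp(\Lambda)$. With locally uniform convergence, states form a locally compact metrizable space. The group $\HH$ acts continuously on it, on the right, by reparametrizing the disc. A surface with Euclidean singularities has a state, and the state of $X^{\zeta\cdot\zeta'}$ is that of $X^{\zeta}$ translated by $\zeta'$.

\begin{prop}\label{prop:state}
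Let $\nu$ be an invariant probability measure on states. For $\nu$-almost every state, $\rho\in\re\FF$, and $W$ is a Hodge substructure for every $\zeta$.
\end{prop}

\begin{proof}
Let $f$ be a real Borel function on states that is subharmonic and uniformly Lipschitz along orbits. Its truncations $f_{B}$ at $\pm B$ satisfy $\int(\M f_{B}-f_{B})\,d\nu=0$. By dominated convergence, $\int(\M f-f)\,d\nu=0$. So $f$ is harmonic along almost every orbit. We apply this three times, with Lemma \ref{lem:forms}.

First, $f=\log(1+\|\rho\|^{2})$ gives $\rho\in\re\FF$.

Second, suppose that the radical of $\langle\,,\rangle$ on $W$ is nonzero, and let $c_{1},\dots,c_{r}$ be a basis of its integral points. As the radical is isotropic, the squared norm of the form $\det(\langle c_{i},\alpha_{j}\rangle)$ is a constant multiple of the Gram determinant of the $c_{i}$. Its logarithm is therefore Lipschitz, hence harmonic. But the form is nonzero and vanishes on $\FF^{r}$, a contradiction. So $W$ is symplectic almost surely.

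Third, let $P$ be the symplectic projector onto $W$. By \eqref{eq:trace}, $\log\|P\|^{2}=\log(\dim W+2\|P_{-}\|^{2})$ is Lipschitz and subharmonic if $W\neq0$. Hence it is harmonic. Since $P$ kills $\FF$, we get $P_{-}=0$.
\end{proof}

\subsection{A growth estimate}

The next lemma says that if $\varphi$ is nearly holomorphic on a unit disc, its defect grows at most exponentially away from that disc. The constants do not depend on how small the defect is.

\begin{lem}\label{lem:growth}
Given $N$ and $\epsilon>0$, there are $A_{0}$ and $C$ with the following property. If $Y$ is a dilation surface glued from $N$ triangles with angles at least $\epsilon$, and $\varphi$ is a self-adjoint endomorphism of $H^{1}(Y,\RR)$, then
\[
\|\varphi_{-}\|_{\zeta}\leq Ce^{A_{0}d(i,\zeta)}\sup_{d(i,\zeta')\leq1}\|\varphi_{-}\|_{\zeta'}\qquad\text{for all }\zeta\in\HH.
\]
\end{lem}

\begin{proof}
Fix the gluing pattern. Then $Y$ is determined by the directions of its edges, which range over a compact set. By homogeneity, $\varphi$ may be taken in a compact set too. So it suffices to treat parameters $\tau=(Y,\varphi)$ in a compact subset $K'$ of the interior of a small closed cube $K$.

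Give the $N$ triangles arbitrary conformal shapes in $\HH$, and glue them affinely. The Beltrami coefficient is constant on each triangle and holomorphic in its shape. So the period matrix $\Omega$ is holomorphic on $\HH^{N}$ (see \cite{AB}). By quasiconformal distortion, $\Omega$ and $(\im\Omega)^{-1}$ grow at most exponentially with the distance in $\HH^{N}$. For $Y_{\zeta}$, each shape is a real M\"obius function of $\zeta$, with coefficients analytic in $\tau$.

Identify $\HH$ with the disc $|z|<1$, with $i$ at the origin. Let $\Phi(\tau,z)=\sum a_{n}(\tau)z^{n}$ be the matrix of $\langle\varphi\alpha,\alpha'\rangle$ in the normalized basis of holomorphic forms. It is linear in $\varphi$ and polynomial in $\Omega$. For $|z|\leq r$, it extends holomorphically to the complex $c(1-r)$-neighbourhood of $K$, where it is $O((1-r)^{-C'})$. Cauchy's estimates with $r=1-1/n$ give $\|a_{n}\|_{C^{m}(K)}=O(n^{C'+m})$ for each $m$.

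The ring of germs of real analytic functions along $K$ is Noetherian \cite{Fr}. So for some $k$, the real and imaginary parts of the entries of all the $a_{n}$ lie in the ideal generated by those of $a_{0},\dots,a_{k}$. An ideal of $C^{\infty}(\operatorname{int}K)$ generated by finitely many analytic functions is closed \cite[Chapter VI]{Ma}. By the open mapping theorem there is $m$ such that each $f$ in this ideal is a combination of the generators whose coefficients are $O(\|f\|_{C^{m}(K)})$ on $K'$. Thus on $K'$,
\[
|a_{n}(\tau)|\leq C''n^{C'+m}\max_{j\leq k}|a_{j}(\tau)|.
\]
Sum over $n$, and bound $a_{0},\dots,a_{k}$ by the supremum of $|\Phi|$ on the hyperbolic unit disc. Passing from matrix norms to Hodge norms costs only another power of $1-|z|$.
\end{proof}

\section{Morse-Smale dynamics}\label{sec:MS}

By Lemma \ref{lem:reduce}, both theorems amount to showing that $(E_{n})$ is small.

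\begin{proof}[Proof of Theorem \ref{thm:horizon}]
Let $\ell$ be a horizon saddle connection, and choose the marked points off $\ell$. Apply Proposition \ref{prop:regular} with $\eta=1/4$. For $\theta\in E_{n}$ outside the exceptional sets, regular times have measure at least $n/4$ in $[0,n/2]$. Work in a fixed chart along $\ell$. By (R3), the triangle containing any given point of $\ell$ has width $O(2^{-cn})$ at time $n$, for some $c>0$.

Edges are pieces of trajectories, so they cut $\ell$ into a bounded number of segments. Hence $\ell$ itself has width $O(2^{-cn})$. This confines $\theta$ to an interval of length $O(2^{-cn})$, so $(E_{n})$ is small.
\end{proof}

For the rest of the paper, $X$ is strict with Euclidean singularities, and we assume that $(E_{n})$ is not small.

\subsection{Almost invariant measures}

There are $n_{k}\to\infty$ such that $E_{n_{k}}$ meets $2^{(1-o(1))n_{k}}$ dyadic intervals of length $2^{-n_{k}}$. This remains true after we remove the exceptional sets of Proposition \ref{prop:regular} for $\eta=1,\frac12,\dots,\frac1{j_{k}}$, where $j_{k}\to\infty$ slowly. Choose one remaining point in each of these intervals, and let $\mu_{k}$ be the uniform measure on the chosen points. For $j\leq n_{k}$, the entropy of $\mu_{k}$ on the dyadic partition of generation $j$ satisfies, in bits,
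\begin{equation}\label{eq:entropy}
H_{j}(\mu_{k})\geq j-o(n_{k}).
\end{equation}

Put $T_{k}=\lfloor n_{k}/4\rfloor$. Choose $\theta$ according to $\mu_{k}$, then $t$ uniformly in $[0,T_{k}]$, then $\theta'$ uniformly in the dyadic interval of generation $\lfloor t\rfloor$ that contains $\theta$. Let $m_{k}$ be the law of $\zeta=-\theta'+i2^{-t}\in\HH$. This point is within distance $2$ of $-\theta+i2^{-t}$.

\begin{lem}\label{lem:folner}
\begin{itemize}
\item[(a)] For $\gamma\in\HH$, the total variation distance between $m_{k}$ and its right translate by $\gamma$ tends to $0$.
\item[(b)] If $V\geq0$ is Lipschitz on $\HH$, then $\liminf\int(\M V-V)\,dm_{k}\geq0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\lambda_{j}$ be the density of $\theta'$ when $\lfloor t\rfloor=j$. By \eqref{eq:entropy} and Pinsker's inequality,
\[
\sum_{j\leq T_{k}}\|\lambda_{j+1}-\lambda_{j}\|_{1}=o(T_{k}).
\]
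So for fixed $r$, $\lambda_{j}$ is $o(1)$-close to $\lambda_{j-r}$ on average over $j$. A shift of size $O(2^{-j})$ changes $\lambda_{j-r}$ by $O(2^{-r})$ in $L^{1}$. This proves (a).

By (a), any subsequential limit of $\gamma\mapsto\int(V(\zeta\cdot\gamma)-V(\zeta))\,dm_{k}$ is a continuous homomorphism $\HH\to\RR$. It therefore equals $-\kappa\log\im\gamma$ for some $\kappa$. Let $v(t)$ be the mean of $V(\zeta)$ given $t$. The difference $\lambda_{j+1}-\lambda_{j}$ has zero mass on each dyadic interval of generation $j$. So for $\gamma=i/2$ the integral equals
\[
\frac1{T_{k}}\int_{0}^{T_{k}}(v(t+1)-v(t))\,dt+o(1)\geq-o(1).
\]
Thus $\kappa\geq0$. Since $-\log\im\gamma$ is subharmonic, (b) follows.
\end{proof}

We say that dilation surfaces \textit{converge} to $Y$ if they are triangulated with the same gluing pattern as $Y$ and the directions of their edges converge to those of $Y$. Their cohomology groups are then identified with that of $Y$, and their states converge.

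\begin{lem}\label{lem:limit}
There is $A_{0}$, depending only on $N$, with the following property. Let $S_{k}\subset\HH$ be Borel sets with $\limsup m_{k}(S_{k})>0$. Along a subsequence there are $\zeta_{k}\in S_{k}$ such that $X^{\zeta_{k}}$ converges to a surface $Y$, and:
\begin{itemize}
\item[(i)] $Y$ has a flat closed geodesic that is not horizontal and whose class is a nonzero element of $W$;
\item[(ii)] the state of $Y$ satisfies the conclusion of Proposition \ref{prop:state};
\item[(iii)] there are a compact set $K\subset\HH$ and a constant $C$ such that, for all $k$, $\varphi$ and $\gamma$,
\[
\|\varphi_{-}\|_{\zeta_{k}\cdot\gamma}\leq Ce^{A_{0}d(i,\gamma)}\sup_{\zeta_{k}\cdot K}\|\varphi_{-}\|.
\]
\end{itemize}
\end{lem}

We call such a sequence $(\zeta_{k})$ a \textit{limit sequence}.

\begin{proof}
For $L$ large, $t$ is $L$-regular for $\theta$ with probability close to $1$. By (R2), $X^{\zeta}$ then lies in a compact family of triangulated surfaces. So the laws of the state of $X^{\zeta}$ under $m_{k}$ are tight. Along a subsequence they converge to a probability measure $\nu$, which is invariant by Lemma \ref{lem:folner}(a).

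Let $U$ be the set of points $-\theta'+is$ such that some hyperbolic cylinder of $X\setminus\Sigma$ contains closed geodesics of all directions in $[\theta'-3s,\theta'+3s]$. We claim that $m_{k}(U)=0$ for large $k$. Otherwise a cylinder covers all directions within $2^{-T_{k}}$ of some $\theta$ in the support of $\mu_{k}$. This $\theta$ has a regular time in $[3n_{k}/8,n_{k}/2]$. At that time some edge crosses the closed geodesic of direction $\theta$. By (R1), the direction of this edge is covered by the cylinder, so one half of the edge never leaves the cylinder (see \cite[Lemma 3.1]{Ta}). This is impossible for a saddle connection.

Hence $m_{k}\{\zeta:\zeta\cdot\gamma\in U\}\to0$ for each $\gamma$ in a countable dense set. Remove a slowly increasing number of these sets from $S_{k}$, and keep only the points that come from $L$-regular times, for a fixed large $L$. The remaining mass stays bounded below. The corresponding laws of states subconverge to a nonzero measure $\nu'\leq\nu$. Choose a state in the support of $\nu'$ that satisfies Proposition \ref{prop:state}. Choose remaining points $\zeta_{k}$ whose states converge to it, and a subsequence along which $X^{\zeta_{k}}\to Y$. This gives (ii).

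The surface $Y$ has no hyperbolic closed geodesic. Indeed, a hyperbolic cylinder persists under perturbation, so it would give $\zeta_{k}\cdot\gamma\in U$ for one of our $\gamma$ and all large $k$. By \cite[Theorem 1.1]{BGT}, every closed dilation surface has closed geodesics in a dense set of directions. On $Y$ they are flat. Flat closed geodesics of distinct directions are not homotopic in $Y\setminus\Sigma$, so two non-horizontal ones must meet. All their crossings have the same sign, so their classes are nonzero. If $c$ is such a geodesic, the modulus of its cylinder in $Y_{\zeta}$ is a multiple of $\im\zeta/|\zeta+\theta_{c}|^{2}$, and $\|c\|_{\zeta}^{2}$ is at most the inverse of the modulus. So $c\in W$, which gives (i).

By (R1), the triangulation of $Y$ is veering for an interval of directions. By Lemma \ref{lem:stop}, the flip process of $Y$ never stops. Apply Proposition \ref{prop:regular} to $Y$ with $\eta=1/4$. Some direction has an $L$-regular time, with $L$ depending only on $N$. So some $Y^{\gamma_{0}}$ has a triangulation with angles greater than $\epsilon(N)$. The same holds for $X^{\zeta_{k}\cdot\gamma_{0}}$ for large $k$, and Lemma \ref{lem:growth} gives (iii).
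\end{proof}

It follows that a Borel function $f\geq0$ on $\HH$ which is bounded along every limit sequence is \textit{tight}: $\limsup_{k}m_{k}\{f>B\}\to0$ as $B\to\infty$.

\subsection{Isolation}

For a self-adjoint $\varphi\in\operatorname{End}(\Lambda)$, define the \textit{defect}
\[
D_{\varphi}(\zeta)=\|\varphi\rho\|_{\zeta}^{2}+\|\varphi_{-}\|_{\zeta}^{2}.
\]
If $\varphi\neq0$ and $D_{\varphi}\equiv0$, the image of $\varphi$ spans a persistent factor on which $\rho$ vanishes. Let $\PP_{H}$ be the set of $\varphi$ with $\tr\varphi^{2}\leq H$ and $D_{\varphi}\not\equiv0$. Put $A=2A_{0}+3$, and for $\varphi\in\PP_{H}$ let
\[
b_{\varphi}(\zeta)=\sup_{\zeta'}e^{-Ad(\zeta,\zeta')}D_{\varphi}(\zeta'),\qquad u_{\varphi}=\M\log D_{\varphi}.
\]
The function $\log b_{\varphi}$ is finite and $A$-Lipschitz. The function $u_{\varphi}$ is subharmonic by Lemma \ref{lem:forms}, and $u_{\varphi}\leq\log b_{\varphi}+A$. Along a limit sequence, Lemma \ref{lem:limit}(iii) gives
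\begin{equation}\label{eq:b}
b_{\varphi}(\zeta_{k})\leq C\sup_{\zeta_{k}\cdot K}D_{\varphi},
\end{equation}
with $C$ independent of $k$ and $\varphi$.

\begin{prop}\label{prop:isol}
For all $H,c,\eta>0$ there is $R$ such that
\[
\limsup_{k}m_{k}\{\zeta:\ b_{\varphi}(\zeta)<e^{-R}\text{ and }(\M u_{\varphi}-u_{\varphi})(\zeta)\geq c\text{ for some }\varphi\in\PP_{H}\}\leq\eta.
\]
\end{prop}

\begin{proof}
For $R\geq0$ put $\PP^{R}(\zeta)=\{\varphi\in\PP_{H}:b_{\varphi}(\zeta)<e^{-R}\}$. By \eqref{eq:trace}, its elements satisfy $\|\varphi\|_{\zeta}^{2}\leq H+2$. So this set is finite, and its cardinality is bounded along limit sequences. Put
\[
f_{R}(\zeta)=\sum_{\varphi\in\PP^{R}(\zeta)}(\log b_{\varphi}-u_{\varphi}+A)(\zeta),\qquad0\leq f_{R}\leq f_{0}.
\]
Along a limit sequence, the subharmonic functions $\gamma\mapsto\log(D_{\varphi}(\zeta_{k}\cdot\gamma)/b_{\varphi}(\zeta_{k}))$ are locally uniformly bounded above. By \eqref{eq:b}, their suprema on $K$ are bounded below. So they are bounded in $L^{1}_{loc}$. Hence $f_{0}$ is tight, and so is the cardinality of $\PP^{0}$.

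Let $p$ be an integer greater than $(2\sqrt{H}+1)^{4g^{2}}$, where $g$ is the genus. If $R_{k}\to\infty$, then along a limit sequence the elements of $\PP^{R_{k}}(\zeta_{k})$ eventually satisfy $\varphi_{-}=0$ on $Y$. By \eqref{eq:trace}, on $Y$ they have norm at most $\sqrt{H}$ and mutual distances at least $1$. So there are at most $p$ of them. It follows that $\limsup_{k}m_{k}\{\#\PP^{R}>p\}\to0$ as $R\to\infty$.

Call $\zeta$ \textit{$R$-good} if $\#\PP^{R}(\zeta)\leq p$ and no $\varphi\in\PP_{H}$ has $|\log b_{\varphi}(\zeta)+R|\leq A$. Let $\eta'>0$, and choose $B\geq1$ with $m_{k}\{f_{0}>B\}\leq\eta'$ for large $k$. Take a long finite progression of large values of $R$, with step $3A$. Since $\#\PP^{0}$ is tight, for each large $k$ there is a value $R$ in this progression for which the points that are not $R$-good have mass at most $\eta'/B$.

For this $R$, let $V(\zeta)$ be the sum of the $p$ largest among the numbers $\max(0,-\log b_{\varphi}(\zeta)-R)$, $\varphi\in\PP_{H}$. It is nonnegative and $pA$-Lipschitz. On the unit disc around a good point, $\PP^{R}$ is constant and
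\[
V=\sum_{\varphi\in\PP^{R}}(A-R-u_{\varphi})-f_{R}.
\]
Put $f=\min(f_{R},B)$, and let $\Gamma$ be the set of good points where $f_{R}\leq B$. Its complement has mass at most $2\eta'$. On $\Gamma$,
\[
\sum_{\varphi\in\PP^{R}}(\M u_{\varphi}-u_{\varphi})\leq-(\M V-V)-(\M f-f).
\]
By Lemma \ref{lem:folner}, the integral of the right side over all of $\HH$ is at most $o(1)$. Outside $\Gamma$ we have $\M V-V\leq pA$. We also have $\M f-f\leq0$ at good points outside $\Gamma$, and $\M f-f\leq B$ everywhere. Therefore
\[
\int_{\Gamma}\sum_{\varphi\in\PP^{R}}(\M u_{\varphi}-u_{\varphi})\,dm_{k}\leq(2pA+1)\eta'+o(1).
\]
All terms of the sum are nonnegative. For $\eta'$ small, Markov's inequality gives the proposition, with the largest $R$ of the progression.
\end{proof}

\begin{prop}\label{prop:factor}
If $\limsup m_{k}(S_{k})>0$, there is a limit sequence $\zeta_{k}\in S_{k}$ whose limit $Y$ has the following properties. The space $\FF$ of $Y$ is nonzero. For large $k$, the space $W$ of $Y$ corresponds to a persistent factor of $X$ on which $\rho$ vanishes.
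\end{prop}

\begin{proof}
Enumerate the triples $(H,c,\gamma)$, where $H$ and $1/c$ are positive integers and $\gamma$ lies in a countable dense subset of $\HH$. For each, apply Proposition \ref{prop:isol} and translate the exceptional set by $\gamma^{-1}$. Use values of $\eta$ whose sum is less than $\frac12\limsup m_{k}(S_{k})$. Remove a slowly increasing number of these sets from $S_{k}$, and apply Lemma \ref{lem:limit}. The resulting limit sequence has this property: if $\varphi_{k}\in\PP_{H}$ and $b_{\varphi_{k}}(\zeta_{k})\to0$, then
\begin{equation}\label{eq:harm}
(\M u_{\varphi_{k}}-u_{\varphi_{k}})(\zeta_{k}\cdot\gamma)\to0\quad\text{for a dense set of }\gamma.
\end{equation}

Identify the cohomology of $X^{\zeta_{k}}$ with that of $Y$, and write $\rho_{k}\to\rho_{Y}$ for the holonomy classes. Let $\varphi$ be an integral self-adjoint endomorphism whose defect vanishes identically on $Y$. Suppose that its defect $D_{k}$ on $X^{\zeta_{k}}$ is not identically zero for infinitely many $k$. Then $D_{k}\to0$ locally uniformly. By \eqref{eq:b}, the corresponding numbers $b_{k}$ tend to $0$. The forms
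\[
b_{k}^{-1/2}\langle\varphi\rho_{k},\alpha\rangle,\qquad b_{k}^{-1/2}\langle\varphi\alpha,\alpha'\rangle
\]
are locally bounded. They subconverge to forms $\omega_{1},\omega_{2}$ on the disc of $Y$, and by \eqref{eq:b} these are not both zero. Let $u$ be the $L^{1}_{loc}$ limit of $\log(D_{k}/b_{k})$. By \eqref{eq:harm}, $\M u$ is harmonic, and hence so is $u$. By Lemma \ref{lem:forms}, one of $\omega_{1},\omega_{2}$ is nonzero on $\FF$.

If $\rho_{Y}=0$, take $\varphi=\mathrm{id}$, whose defect on $X$ is positive. We get $\FF\neq0$. If $\rho_{Y}\neq0$, then $\FF\neq0$ by Lemma \ref{lem:limit}(ii).

Now take $\varphi=mP$, an integral multiple of the symplectic projector onto $W$. By Lemma \ref{lem:limit}(i) and (ii), it is nonzero and its defect vanishes on $Y$. Suppose that $D_{k}\not\equiv0$ for infinitely many $k$. Since $\varphi\rho_{k}\in W$, the form $\omega_{1}$ vanishes on $\FF$.

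Let $\alpha,\alpha'\in\FF$, and let $\alpha_{k},\alpha_{k}'$ be their $(1,0)$-parts on $X_{\zeta_{k}\cdot\gamma}$, for a fixed $\gamma$. We have $P\alpha=P\alpha'=0$, and the commutator of $P$ with the Hodge star is $O(b_{k}^{1/2})$. So $P\alpha_{k}$ and $P\alpha_{k}'$ are $O(b_{k}^{1/2})$, and
\[
\langle\varphi\alpha_{k},\alpha_{k}'\rangle=m\langle P\alpha_{k},P\alpha_{k}'\rangle=O(b_{k}).
\]
Thus $\omega_{2}$ vanishes on $\FF\times\FF$ as well, a contradiction. So $D_{k}\equiv0$ for large $k$, as required.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:factor} with $S_{k}=\HH$ gives a persistent factor $W_{X}$ on which $\rho$ vanishes. This is a contradiction under the first hypothesis.

Assume now that $X$ has genus two. Then $W_{X}$ is a plane. It is unique, because its symplectic complement is spanned by $\rho$ and its Hodge star. Let $\pi:\HH\to\HH$ be the period map of $W_{X}$, and let $|\pi'|\leq1$ be its hyperbolic derivative. We claim that $|\pi'|(-\theta+i2^{-t})\to1$ in probability, with $(\theta,t)$ distributed as in the definition of $m_{k}$.

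Suppose not, and integrate $|\pi'|$ along vertical lines. We find $c>0$ such that the sets
\[
S_{k}=\{\zeta=-\theta'+i2^{-t}:\ d(\pi(i),\pi(\zeta))\leq(t-cn_{k})\log2\}
\]
satisfy $\limsup m_{k}(S_{k})>0$. Let $S_{k,R}$ be the set of $\zeta\in S_{k}$ for which $X\setminus\Sigma$ has a closed geodesic whose direction is within $R2^{-t}$ of $\theta'$, and whose class $v\in W_{X}\setminus\{0\}$ has $\|v\|_{\zeta}\leq R$.

Then $\|v\|_{i}^{2}\leq R^{2}2^{t-cn_{k}}$. For given $t$, this leaves $O(2^{t-cn_{k}})$ possible classes. Closed geodesics of class $v$ are flat, since $\rho$ vanishes on $W_{X}$. Those of distinct directions are disjoint and not homotopic in $X\setminus\Sigma$, so each class gives a bounded number of directions. Hence $\theta$ lies in one of $O(2^{t-cn_{k}})$ dyadic intervals of generation $\lfloor t\rfloor$. By \eqref{eq:entropy}, $m_{k}(S_{k,R})\to0$ for each $R$.

Apply Proposition \ref{prop:factor} to $S_{k}\setminus S_{k,R_{k}}$, where $R_{k}\to\infty$ slowly. The closed geodesic of Lemma \ref{lem:limit}(i) persists on $X^{\zeta_{k}}$, with a nearby direction, and its class lies in $W_{X}$. So $\zeta_{k}\in S_{k,R}$ for a fixed $R$. This contradiction proves the claim.

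Now apply Proposition \ref{prop:factor} to the set of points within distance $2$ of a point where $|\pi'|\geq1-\epsilon_{k}$, with $\epsilon_{k}\to0$ slowly. By the Schwarz lemma, the period map of $W$ on the limit $Y$ is an isometry. So some real class $v\neq0$ satisfies $\|v\|_{is}^{2}=s^{-1}\|v\|_{i}^{2}$ for $s<1$. Let $a\,dx+b\,dy$ be its harmonic representative on $Y_{i}$. Its energy on $Y_{is}$ is $\int(sa^{2}+s^{-1}b^{2})\,dx\,dy$, and this is at least $\|v\|_{is}^{2}$. So $a=0$, and $b$ is a nonzero constant in each chart. Normalizing the charts by $|b|=1$ shows that $Y$ is a translation surface.

Since $\FF\neq0$, the derivative of the period matrix has rank one along the whole Teichm\"uller disc of $Y$. By a theorem of Aulicino \cite{Au}, no translation surface of genus two has this property. This final contradiction shows that $(E_{n})$ is small.
\end{proof}

\end{document}
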